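\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Col}{\mathrm{Col}}

\begin{document}
\title[Degree stability and the sharp range of $\alpha$]{Spectral Tur\'an-type problems with degree stability: general classes and the sharp range of $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a family of $r$-graphs with Tur\'an density $\pi>0$ that is degree-stable with respect to a class $\HH$ of $\F$-free $r$-graphs. Zheng, Li and Su proved that if $\HH$ is defined by a pattern, $\alpha>1$ is fixed and $n$ is large, then the $n$-vertex $\F$-free $r$-graphs of maximum $\alpha$-spectral radius lie in $\HH$. We extend this reduction to every class closed under blow-ups and find the sharp range of $\alpha\in[1,\infty]$. There is a constant $\theta(\F)\in[1,1/\pi]$, given by a variational formula, such that for large $n$ all extremal hypergraphs lie in $\HH$ when $n^{1-1/\alpha}\geq\theta(\F)+\varepsilon$, and none does when $n^{1-1/\alpha}\leq\theta(\F)-\varepsilon$. For an arbitrary class $\HH$ and fixed $\alpha>1$, the reduction holds for all $n$ outside a set with convergent sum of reciprocals. This set can be infinite, but it is finite if $\F$ is finite and satisfies a weak form of edge stability. Finally, we show that for every $r\geq3$ and $1<\alpha<\infty$, spectral extremal pattern-colorable hypergraphs need not be edge extremal. This answers a question of Zheng, Li and Su.
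\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} $H$ has a finite vertex set $V(H)$ and a set $E(H)$ of $r$-subsets of $V(H)$, called edges. We write $\nu(H)$ and $e(H)$ for the numbers of vertices and edges. The \emph{link} of a vertex $v$ is the $(r-1)$-graph $L_H(v)=\{e\setminus\{v\}:v\in e\in E(H)\}$ on $V(H)$. Its size is the \emph{degree} $d_H(v)$, and $\delta(H)$ is the minimum degree. A \emph{blow-up} of $H$ replaces each vertex by a nonempty set and each edge by the corresponding complete $r$-partite $r$-graph. A class closed under blow-ups is called \emph{multiplicative}.

Given a family $\F$ of $r$-graphs, let $Mon(\F)$ be the class of \emph{$\F$-free} $r$-graphs, those with no subgraph isomorphic to a member of $\F$. Let $ex(n,\F)$ be their maximum size on $n$ vertices. The ratio $ex(n,\F)/\binom nr$ is non-increasing \cite{KNS}, and its limit is the \emph{Tur\'an density} $\pi(\F)$; see the survey \cite{K}.

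Keevash, Lenz and Mubayi \cite{KLM} introduced the \emph{$\alpha$-spectral radius}
\[
\lambda^{(\alpha)}(H)=\max_{\|\mathbf x\|_\alpha=1}P_H(\mathbf x),\qquad\text{where}\quad P_H(\mathbf x)=r!\sum_{e\in E(H)}\prod_{v\in e}x_v .
\]
We allow all $\alpha\in[1,\infty]$. Thus $\lambda^{(1)}(H)$ is the Lagrangian and $\lambda^{(\infty)}(H)=r!\,e(H)$. For a class $\mathcal P$, let $\lambda^{(\alpha)}(\mathcal P,n)$ be the maximum of $\lambda^{(\alpha)}$ over its $n$-vertex members, and let $SPEX_\alpha(\mathcal P,n)$ be the set of maximizers. Nikiforov \cite{NA,NB} showed that $\lambda^{(\alpha)}(Mon(\F),n)=(\pi(\F)+o(1))n^{r-r/\alpha}$ for fixed $\alpha>1$, whereas the limit for $\alpha=1$ may exceed $\pi(\F)$.

Exact results usually come from stability. Let $\pi(\F)>0$, and let $\HH$ be a class of $\F$-free $r$-graphs. Following \cite{LMR}, we call $\F$ \emph{degree-stable} with respect to $\HH$ if there is $\varepsilon_0>0$ such that, for large $n$, every $n$-vertex $\F$-free $r$-graph $G$ with $\delta(G)\geq(\pi(\F)-\varepsilon_0)n^{r-1}/(r-1)!$ lies in $\HH$. One then hopes for the \emph{reduction}
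\begin{equation}\label{red}
SPEX_\alpha(Mon(\F),n)\subseteq\HH .
\end{equation}
The criterion of \cite{KLM} gives \eqref{red} under assumptions on the increments of $ex(n,\F)$ and on $\lambda^{(\alpha)}(\HH,n)$; see \cite{HLZ,L} for applications and extensions. Zheng, Li and Fan \cite{ZLF} replaced these assumptions by one growth condition on the spectral extremal function, and a condition of this kind is also used in \cite{ZLS2}.

Zheng, Li and Su \cite{ZLS} removed the growth condition for classes defined by patterns. An \emph{$r$-pattern} $P$ is a set of $r$-multisets on a finite set of colors. The class $\Col(P)$ consists of the $r$-graphs whose vertices can be colored so that the colors on each edge form a member of $P$. It is multiplicative.

\begin{thm}[{\cite[Theorem 4.2]{ZLS}}]\label{old}
Fix $\alpha\in(1,\infty)$. If $\F$ is degree-stable with respect to $\Col(P)$ for an $r$-pattern $P$, then $SPEX_\alpha(Mon(\F),n)\subseteq\Col(P)$ for all sufficiently large $n$.
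\end{thm}

They also treat finite unions of such classes. More recently, Zheng, Jin, Chen and Zhang \cite{ZJCZ} adapted the method to disjoint unions of color-critical graphs, again for fixed $\alpha>1$.

Theorem \ref{old} leaves two questions: which classes $\HH$ are allowed, and for which pairs $(n,\alpha)$ does \eqref{red} hold? The dependence on $\alpha$ matters. In \cite[Theorem 4.8]{ZLS}, the balanced complete multipartite hypergraph is asserted to be extremal for expansions of color-critical graphs even at $\alpha=1$, by letting $\alpha$ tend to $1$. This case is false. Indeed, $K_4$ with isolated vertices added is $C_5$-free and has $\lambda^{(1)}=3/4$, while bipartite graphs have $\lambda^{(1)}\leq1/2$.

This paper addresses both questions. Section 2 contains the basic estimates. In Section 3 we find the limit of $\lambda^{(\alpha)}(Mon(\F),n)$ when $n^{1-1/\alpha}$ converges (Theorem \ref{limit}), and use it to define a constant $\theta(\F)\in[1,1/\pi(\F)]$. In Section 4 we prove minimum degree bounds that do not assume degree stability.

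Section 5 contains our main result, Theorem \ref{main}. It states that for every multiplicative class $\HH$, the reduction \eqref{red} has a sharp threshold at
\[
\alpha=1+\frac{\ln\theta(\F)+o(1)}{\ln n}.
\]
Above the threshold it holds uniformly in $\alpha$, up to and including $\alpha=\infty$. Below the threshold no extremal hypergraph lies in $\HH$. For example, $\theta(C_{2k+1})=(3k-1)/(2k)$.

For an arbitrary class $\HH$ and fixed $\alpha>1$, we prove \eqref{red} for all $n$ outside a set $S$ with $\sum_{n\in S}1/n<\infty$ (Theorem \ref{any}). The set $S$ can be infinite (Proposition \ref{counter}), so the growth condition of \cite{ZLF} cannot be dropped altogether. However, $S$ is finite whenever $\F$ is finite and has the twin property of Definition \ref{twin}. This covers all finite families of graphs and all finite families that are edge-stable with respect to a pattern. We do not know whether $S$ is finite for every finite family. In Section 6 we settle \cite[Problem 5.6]{ZLS} and discuss this remaining case.

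\section{Preliminaries}

Throughout, $r\geq2$, the members of $\F$ have no isolated vertices, and $\pi=\pi(\F)>0$. We put $\beta=1-1/\alpha$, where $1/\infty=0$, and
\[
\Sp_\alpha(n)=SPEX_\alpha(Mon(\F),n),\qquad \phi_n=\phi_n(\alpha)=n^{-r\beta}\lambda^{(\alpha)}(Mon(\F),n).
\]
For a vector $\mathbf x$ and a set $U$, write $x_U=\prod_{v\in U}x_v$ and $x(U)=\sum_{v\in U}x_v$. The \emph{density} of a $k$-graph $L$ on $n$ vertices is $\rho(L)=k!\,e(L)/n^k$. We set $\bar d_H(v)=\rho(L_H(v))$ and $\bar\delta(H)=\min_v\bar d_H(v)$. Also, $(n)_r=n(n-1)\cdots(n-r+1)$.

Let $M_\alpha(\mathbf z)=n^{-1/\alpha}\|\mathbf z\|_\alpha$ be the power mean of $\mathbf z\in\mathbb R^n$. Then $\phi_n(\alpha)$ is the maximum of $P_G(\mathbf z)/n^r$ over $n$-vertex $\F$-free $G$ and $\mathbf z\geq0$ with $M_\alpha(\mathbf z)\leq1$. Hence $\phi_n(\alpha)$ is non-increasing in $\alpha$, and
\begin{equation}\label{basic}
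1\geq\phi_n(\alpha)\geq\phi_n(\infty)\geq\pi\,(n)_r/n^r\geq\pi-r^2/n .
\end{equation}

Let $\alpha>1$, $n\geq r$, $H\in\Sp_\alpha(n)$ and $\lambda=\lambda^{(\alpha)}(H)$. A \emph{principal eigenvector} is a vector $\mathbf x\geq0$ with $\|\mathbf x\|_\alpha=1$ and $P_H(\mathbf x)=\lambda$. For $\alpha=\infty$ we always take $\mathbf x=(1,\ldots,1)$. Define \emph{weights} by $w_v=x_v^\alpha$ if $\alpha<\infty$, and by $w_v=d_H(v)/(r\,e(H))$ if $\alpha=\infty$. The weights sum to $1$, and $x_vw_v^\beta=w_v$. The \emph{scaled eigenvector} is $\mathbf z=n^{1/\alpha}\mathbf x$; it satisfies $\sum_vz_v\leq n$. By Lagrange multipliers, or directly if $\alpha=\infty$,
\begin{equation}\label{eigen}
(r-1)!\sum_{S\in L_H(v)}x_S=\lambda w_v^\beta,\qquad\text{that is,}\qquad \frac{(r-1)!}{n^{r-1}}\sum_{S\in L_H(v)}z_S=\phi_n\,(nw_v)^\beta .
\end{equation}

The first lemma is the flatness of multiplicative classes, due to Nikiforov.

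\begin{lem}[\cite{NA}]\label{flat}
If all blow-ups of $G$ are $\F$-free, then $P_G(\mathbf y)\leq\pi\|\mathbf y\|_1^r$ for all $\mathbf y\geq0$. In particular, $\lambda^{(\alpha)}(G)\leq\pi\,\nu(G)^{r\beta}$.
\end{lem}

\begin{proof}
For a positive integer vector $\mathbf y$, the blow-up with class sizes $ty_v$ has $t\|\mathbf y\|_1$ vertices and $t^rP_G(\mathbf y)/r!$ edges. Let $t\to\infty$, and then use homogeneity and continuity. The last claim follows from H\"older's inequality.
\end{proof}

Vertex deletion is used in \cite{KLM,NA,ZLS}, and cloning in \cite{CDS,ZLS}. We need versions whose error terms do not depend on $\alpha$.

\begin{lem}\label{step}
Let $\alpha\in(1,\infty]$ and $n\geq2r$. Let $H\in\Sp_\alpha(n)$ have a principal eigenvector with minimum weight $w$.

$(1)$ We have $\ln\phi_{n-1}-\ln\phi_n\geq r\beta(1/n-w)-r^2/n^2$.

$(2)$ If all blow-ups of $H$ are $\F$-free, then $\ln\phi_n-\ln\phi_{n+1}\leq r^2/(2n^2)$.

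$(3)$ If $w\geq(1-\eta)/n$ with $0<\eta<1$, then $\bar\delta(H)\geq\phi_n-r\eta$.
\end{lem}

\begin{proof}
$(1)$ Delete a vertex of weight $w\leq1/n$. By \eqref{eigen}, the polynomial takes the value $\lambda(1-rw)$ at the remaining vector, whose norm is $(1-w)^{1/\alpha}$. Hence
\[
\ln\phi_{n-1}-\ln\phi_n\geq\ln(1-rw)-\frac r\alpha\ln(1-w)+r\beta\ln\frac n{n-1}\geq-rw-r^2w^2+\frac{rw}\alpha+\frac{r\beta}n .
\]

$(2)$ Choose $v$ with $w_v\geq1/n$, and add a new vertex with link $L_H(v)$ and entry $n^{-1/\alpha}$. The new $r$-graph is $\F$-free. The polynomial increases by $r\lambda w_v^\beta n^{-1/\alpha}\geq r\lambda/n$, and the norm becomes $(1+1/n)^{1/\alpha}$. Thus $\phi_{n+1}/\phi_n\geq(1+r/n)(1+1/n)^{-r}\geq\exp(-r^2/(2n^2))$.

$(3)$ Every entry of $\mathbf z$ is at least $1-\eta$. The sum of $z_{u_1}\cdots z_{u_{r-1}}$ over $V(H)^{r-1}$ is at most $n^{r-1}$. Split this sum according to whether $\{u_1,\ldots,u_{r-1}\}\in L_H(v)$. By \eqref{basic} and \eqref{eigen},
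\[
1\geq(1-\eta)\phi_n+(1-\eta)^{r-1}(1-\bar d_H(v))\geq\phi_n+1-\bar d_H(v)-r\eta .\qedhere
\]
\end{proof}

\section{The $\alpha$-spectral radius for $\alpha$ close to $1$}

\subsection{A limit theorem}

When $n^\beta$ is bounded, a bounded set of vertices can carry a positive share of the eigenvector. The next definition treats such vertices separately from the others.

\begin{defi}
Let $G$ be an $r$-graph and $B\subseteq V(G)$. The pair $(G,B)$ is \emph{admissible} if every blow-up of $G$ in which only vertices of $B$ are multiplied is $\F$-free. For $\theta\geq1$, put
\[
\Phi(\theta)=\sup\big\{P_G(\mathbf y):\ (G,B)\text{ admissible},\ \mathbf y\geq0,\ y(B)+\theta\,y(V(G)\setminus B)\leq1\big\}.
\]
\end{defi}

\begin{thm}\label{limit}
If $\alpha_n\geq1$ and $n^{1-1/\alpha_n}\to\theta\in[1,\infty)$, then $\phi_n(\alpha_n)\to\Phi(\theta)$.
\end{thm}

\begin{proof}
Write $\alpha=\alpha_n$, and note that $\alpha\to1$. We must show that $\lambda^{(\alpha)}(Mon(\F),n)\to\theta^r\Phi(\theta)$.

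For the lower bound, take $(G,B)$ and $\mathbf y$ as in the definition of $\Phi(\theta)$. Replace each vertex of $B$ by $k=\lfloor n/\nu(G)\rfloor$ copies, and add isolated vertices to reach order $n$. Give each $v\in V(G)\setminus B$ the entry $\theta y_v$, each copy of $v\in B$ the entry $\theta y_v/k$, and each added vertex the entry $0$. The polynomial equals $\theta^rP_G(\mathbf y)$. Since $k^{\alpha-1}\to\theta$, the $\alpha$-th power of the norm tends to $\theta\,y(V(G)\setminus B)+y(B)\leq1$. This proves the lower bound.

For the upper bound, let $H_n\in\Sp_\alpha(n)$ have vertex set $[n]$ and an optimal unit vector with $x_1\geq\cdots\geq x_n\geq0$. Pass to a subsequence on which $\lambda^{(\alpha)}(H_n)$ tends to its upper limit $\Lambda$ and $x_i\to a_i$ for each fixed $i$. As $\|\mathbf x\|_1\leq n^\beta$, we have $\sum_ia_i\leq\theta$.

Fix $\varepsilon>0$ and choose $K\geq1$ with $\sum_{i>K}a_i<\varepsilon$. Let $K_n\to\infty$ so slowly that $\sum_{K<i\leq K_n}x_i<2\varepsilon$. Put $A=[K]$, $W=[n]\setminus[K_n]$ and $b_n=x(W)$. We may assume that $b_n\to b$. Edges not contained in $A\cup W$ contribute at most $2r\varepsilon\|\mathbf x\|_1^{r-1}$ to the polynomial, so
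\[
\liminf P_{H_n[A\cup W]}(\mathbf x)\geq\Lambda':=\Lambda-2r\varepsilon\theta^{r-1}.
\]
By H\"older's inequality, $x(A)/K^\beta+b_n/n^\beta\leq\|\mathbf x|_A\|_\alpha+\|\mathbf x|_W\|_\alpha\leq2^\beta$. Hence
\begin{equation}\label{feas}
a(A)+b/\theta\leq1 .
\end{equation}
If $b=0$, let $J$ be an $r$-graph equal to $H_n[A]$ for infinitely many $n$. Then $(J,\emptyset)$ is admissible, and \eqref{feas} gives $\Lambda'\leq P_J(a_1,\ldots,a_K)\leq\theta^r\Phi(\theta)$.

Suppose that $b>0$, and let $B$ be a set of $m\geq r$ new labels. For each $j\in B$, independently choose $u_j\in W$ with $\Pr(u_j=u)=x_u/b_n$. Consider the map that fixes $A$ and sends $j$ to $u_j$. Let $J_n$ be the random $r$-graph on $A\cup B$ whose edges are the $r$-sets mapped onto edges of $H_n$. Evaluate $P_{J_n}$ with the entries $x_i$ on $A$ and $b_n/m$ on $B$. An edge $e$ of $H_n[A\cup W]$ with $i$ vertices in $W$ contributes $r!\,x_e\,(m)_i/m^i$ to the expectation.

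There are only finitely many $r$-graphs on $A\cup B$, so we may assume that the distribution of $J_n$ converges. Therefore some $J$ satisfies
\[
\lim\Pr(J_n=J)>0\qquad\text{and}\qquad P_J(\mathbf y)\geq\Lambda'\,(m)_r/m^r,
\]
where $\mathbf y$ has the entries $a_i$ on $A$ and $b/m$ on $B$.

We show that $(J,B)$ is admissible by the counting argument of Erd\H os \cite{E}. Fix $s$, and choose $s$ independent samples for each label. Apply Jensen's inequality once for each label. It shows that, with probability at least $\Pr(J_n=J)^{s^m}$, all $s^m$ ways of selecting one sample per label produce $J$. The entries of $\mathbf x$ on $W$ are at most $n^\beta/K_n\to0$, so the samples are distinct with probability $1-o(1)$. Thus some $H_n$ contains the blow-up of $J$ in which each vertex of $B$ has $s$ copies, as required.

By \eqref{feas}, the vector $\mathbf y/\theta$ is allowed in the definition of $\Phi(\theta)$. So $\Lambda'(m)_r/m^r\leq\theta^r\Phi(\theta)$. Let $m\to\infty$ and then $\varepsilon\to0$.
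\end{proof}

\subsection{The threshold}

The function $\Phi$ is non-increasing, and $\Phi\geq\pi$ by \eqref{basic} and Theorem \ref{limit}. Define
\[
\theta(\F)=\inf\{\theta\geq1:\Phi(\theta)=\pi\}.
\]

\begin{cor}\label{thr}
We have $1\leq\theta(\F)\leq1/\pi$, and $\theta(\F)>1$ if and only if some $\F$-free $r$-graph has $\lambda^{(1)}>\pi$. Moreover, the following hold.

$(1)$ If $\theta>\theta(\F)$, then $\phi_n(\alpha)=\pi+o(1)$ uniformly over all $\alpha$ with $n^\beta\geq\theta$.

$(2)$ If $1\leq\theta<\theta(\F)$, then for large $n$ we have $\phi_n(\alpha)>\pi$ for all $\alpha$ with $n^\beta\leq\theta$.
\end{cor}

\begin{proof}
Let $(G,B)$ be admissible, $\mathbf y\geq0$, $b=y(B)$ and $h=y(V(G)\setminus B)$. Lemma \ref{flat}, applied to $G[B]$, and the binomial theorem give
\[
P_G(\mathbf y)\leq\pi b^r+(b+h)^r-b^r\leq\pi(b+h/\pi)^r .
\]
Hence $\Phi(1/\pi)=\pi$. Next, $\Phi(1)$ is the supremum of $\lambda^{(1)}$ over $Mon(\F)$, and $\Phi(\theta)\geq\theta^{-r}\Phi(1)$. This gives the criterion for $\theta(\F)>1$. For $(1)$ and $(2)$, apply Theorem \ref{limit} with $n^{1-1/\alpha_n}=\theta$, and use \eqref{basic} and the monotonicity of $\phi_n$ in $\alpha$.
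\end{proof}

For graphs, the threshold can be computed by the method of Motzkin and Straus \cite{MS}.

\begin{prop}\label{graphs}
Let $r=2$. Call $(s,j)$ \emph{allowed} if the join of $K_s$ with every complete $j$-partite graph is $\F$-free. Then $\Phi(\theta)$ is the supremum of
\[
(h+b)^2-h^2/s-b^2/j
\]
over allowed pairs $(s,j)$ and $h,b\geq0$ with $\theta h+b=1$. Here we take $h=0$ if $s=0$ and $b=0$ if $j=0$, and omit the corresponding term. In particular, $\theta(C_{2k+1})=(3k-1)/(2k)$ for all $k\geq1$.
\end{prop}

\begin{proof}
Suppose that two vertices in the support of $\mathbf y$ are nonadjacent. Change their entries while keeping $y(B)+\theta\,y(V(G)\setminus B)$ fixed. The polynomial is linear along this segment, so one of the two entries can be made zero without loss. Thus we may assume that $G$ is a clique with $s$ vertices outside $B$ and $j$ vertices in $B$. Now $P_G(\mathbf y)=\|\mathbf y\|_1^2-\|\mathbf y\|_2^2$, so equal entries are optimal within each of the two groups. This proves the formula.

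For $C_{2k+1}$ we have $\pi=1/2$. The allowed pairs are $(s,0)$ with $s\leq2k$, $(s,1)$ with $s\leq k$, and $(0,2)$. So $\Phi(\theta)=1/2$ if and only if $\theta^2\geq2-1/k$ and
\[
(1-1/k)h^2+2hb\leq(\theta h+b)^2/2\qquad\text{for all }h,b\geq0 .
\]
For $1\leq\theta\leq2$, the latter condition means $(2-\theta)^2\leq\theta^2-2+2/k$, that is, $\theta\geq(3k-1)/(2k)$. It implies the former, because $((3k-1)/(2k))^2-(2-1/k)=(1-1/k)^2/4$.
\end{proof}

\section{Minimum degree of spectral extremal hypergraphs}

\subsection{Arbitrary families}

An argument of Nikiforov \cite{NA} gives large minimum degree for infinitely many $n$; see \cite[Lemmas 3.2 and 3.3]{ZLS}. The same telescoping idea gives it for almost all $n$.

\begin{thm}\label{most}
Fix $\alpha\in(1,\infty]$ and $0<\varepsilon<1$. Let $S$ be the set of $n$ for which some $H\in\Sp_\alpha(n)$ has $\bar\delta(H)<\pi-\varepsilon$. Then $\sum_{n\in S}1/n<\infty$.
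\end{thm}

\begin{proof}
Put $\eta=\varepsilon/(2r)$. For large $n\in S$, \eqref{basic} and Lemma \ref{step}$(3)$ yield a weight below $(1-\eta)/n$. By Lemma \ref{step}$(1)$, the difference $\ln\phi_{n-1}-\ln\phi_n+r^2/n^2$ is then at least $r\beta\eta/n$. It is nonnegative for all $n\geq2r$. The sum of these differences is finite by \eqref{basic}.
\end{proof}

\subsection{Finite families}

In this subsection $\F$ is finite, and $f$ is the largest order of its members.

\begin{defi}\label{twin}
The family $\F$ has the \emph{twin property} if for every $\eta>0$ there is $\xi>0$ such that every sufficiently large $\F$-free $r$-graph $G$ with $\bar\delta(G)\geq\pi-\xi$ has distinct vertices $u,v$ with $\rho(L_G(u)\triangle L_G(v))\leq\eta$.
\end{defi}

\noindent{\bf Remark.} Suppose that $\F$ is \emph{edge-stable} with respect to a class $\Col(P)\subseteq Mon(\F)$. This means that every $\F$-free $G$ with $\rho(G)\geq\pi-o(1)$ becomes $P$-colorable after deleting $o(n^r)$ edges. Then $G$ differs in $o(n^r)$ edges from an edge-maximal $P$-colorable $r$-graph. All but $o(n)$ vertices lie in $o(n^{r-1})$ of these edges, and two such vertices have the same color. So $\F$ has the twin property. The argument also works if the pattern depends on the required accuracy, as it does for iterated blow-ups. By the Erd\H os--Simonovits stability theorem \cite{S}, every finite family of graphs with $\pi>0$ has the twin property.

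\medskip
In the next two lemmas, $\varepsilon>0$ is fixed and $n\to\infty$ along any sequence. We let $\alpha=\alpha_n\in[1+\varepsilon,\infty]$ and $H=H_n\in\Sp_\alpha(n)$, and $\mathbf z$ is any scaled eigenvector of $H$.

\begin{lem}\label{unif}
Uniformly over $k\leq r$ and $k$-graphs $L$ on $V(H)$,
\[
k!\,n^{-k}\sum_{S\in L}z_S=\rho(L)+o(1).
\]
In particular, $\rho(H)\geq\pi-o(1)$.
\end{lem}

\begin{proof}
Put $p=1+\varepsilon/2$ and $q=1+\varepsilon$. By \eqref{basic} and Corollary \ref{thr}$(1)$,
\[
\pi-o(1)\leq P_H(\mathbf z)/n^r\leq\phi_n(p)M_p(\mathbf z)^r=(\pi+o(1))M_p(\mathbf z)^r .
\]
So $M_p(\mathbf z)\geq1-o(1)$, while $M_q(\mathbf z)\leq M_\alpha(\mathbf z)=1$.

The function $\psi(t)=(t^q-1)/q-(t^p-1)/p$ is positive on $[0,\infty)\setminus\{1\}$, vanishes at $1$, and grows faster than linearly. Hence for each $\gamma>0$ there is $C$ such that $|t-1|\leq\gamma+C\psi(t)$ for all $t\geq0$. The two bounds on the means give $\sum_v\psi(z_v)=o(n)$, and so $\sum_v|z_v-1|=o(n)$. Finally, telescoping and $\sum_vz_v\leq n$ give
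\[
\sum_{v_1,\ldots,v_k}|z_{v_1}\cdots z_{v_k}-1|\leq kn^{k-1}\sum_v|z_v-1|=o(n^k).\qedhere
\]
\end{proof}

Call an $(r-1)$-graph $L$ on $V(H)$ \emph{safe} if each subgraph of $L$ on fewer than $f$ vertices is contained in the links of at least $f+1$ vertices of $H$. For instance, the common link of $f+1$ distinct vertices is safe. Replacing a link by a common link is a familiar step in stability proofs. Lemma \ref{unif} lets us use it without knowing the structure of $H$.

\begin{lem}\label{swap}
If $L$ is safe, then $\bar\delta(H)\geq\rho(L)-o(1)$. If moreover $\rho(L)$ is bounded away from $0$, then $\mathbf z$ is positive for large $n$.
\end{lem}

\begin{proof}
Fix a vertex $u$, and let $L'$ consist of the edges of $L$ that avoid $u$. Then $\rho(L')=\rho(L)-O(1/n)$. Form $H'$ from $H$ by replacing the link of $u$ with $L'$.

A copy of a member of $\F$ in $H'$ must contain $u$. Let $U$ be the set of its other vertices. As $L$ is safe, some $v\notin U\cup\{u\}$ satisfies $L[U]\subseteq L_H(v)$. Replacing $u$ by $v$ gives a copy in $H$, which is impossible. So $H'$ is $\F$-free.

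If $z_u>0$, then extremality gives $P_{H'}(\mathbf z)\leq P_H(\mathbf z)$, that is, $\sum_{S\in L'}z_S\leq\sum_{S\in L_H(u)}z_S$. If $z_u=0$, then $\alpha<\infty$ and $H'$ is also extremal, with the same eigenvector. In this case \eqref{eigen}, applied to $H'$, gives $\sum_{S\in L'}z_S=0$. Both claims now follow from Lemma \ref{unif}.
\end{proof}

\begin{thm}\label{finite}
Let $\F$ be finite and $\varepsilon>0$. There is $n_0$ such that the following hold for all $n\geq n_0$, all $\alpha\in[1+\varepsilon,\infty]$ and all $H\in\Sp_\alpha(n)$.

$(1)$ Every principal eigenvector of $H$ is positive, and $\bar\delta(H)\geq\pi^{f+1}-\varepsilon$.

$(2)$ If $\F$ has the twin property, then $\bar\delta(H)\geq\pi-\varepsilon$.
\end{thm}

\begin{proof}
It suffices to consider an arbitrary sequence as in Lemma \ref{unif}.

$(1)$ Choose $f+1$ vertices independently and uniformly. By Jensen's inequality, the expected density of their common link is at least $\rho(H)^{f+1}\geq\pi^{f+1}-o(1)$. They are distinct with probability $1-o(1)$. Apply Lemma \ref{swap}.

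$(2)$ We first show that, for each fixed $\gamma>0$,
\begin{equation}\label{typ}
\text{only $o(n)$ vertices $v$ satisfy }\bar d_H(v)<\pi-\gamma .
\end{equation}
Otherwise there is $\sigma\in(0,\gamma/r)$ such that, for infinitely many $n$, we can delete $\lfloor\sigma n\rfloor$ such vertices. The remaining $r$-graph is $\F$-free, and $\rho(H)\geq\pi-o(1)$. Counting its edges gives
\[
\pi-r\sigma(\pi-\gamma)\leq\pi(1-\sigma)^r\leq\pi-r\sigma\pi+r^2\sigma^2,
\]
which contradicts $\sigma<\gamma/r$.

Fix $\eta>0$, and take $\xi\leq\eta$ as in Definition \ref{twin}. Let $m$ be a large constant, and choose $u_1,\ldots,u_m\in V(H)$ independently and uniformly. Let $J$ be the $r$-graph on $[m]$ whose edges are the $r$-sets mapped onto edges of $H$ by $i\mapsto u_i$.

Condition on $u_i$ and $u_j$. The means of $\bar d_J(i)$ and $\rho(L_J(i)\triangle L_J(j))$ are within $O(1/m)$ of $\bar d_H(u_i)$ and $\rho(L_H(u_i)\triangle L_H(u_j))$, respectively. Changing one other sample changes each of them by $O(1/m)$. By the bounded differences inequality \cite{M}, each deviates from its mean by more than $\xi/4$ with probability at most $2\exp(-\Omega(\xi^2m))$. Thus, for large $m$, with probability at least $3/4$ all these quantities are within $\xi/2$ of their counterparts in $H$.

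By \eqref{typ}, with probability $1-o(1)$ the samples are distinct and all satisfy $\bar d_H(u_i)\geq\pi-\xi/2$. When both events occur, $J$ is $\F$-free and $\bar\delta(J)\geq\pi-\xi$. The twin property then gives a pair of distinct samples $u,v$ with
\[
\bar d_H(u),\,\bar d_H(v)\geq\pi-\eta\qquad\text{and}\qquad\rho(L_H(u)\triangle L_H(v))\leq2\eta .
\]
This happens with probability at least $1/2$, so $H$ has at least $n^2/m^2$ ordered pairs of this kind. For large $n$, some vertex $u$ therefore has $f$ partners. The common link of $u$ and these partners is safe and has density at least $\pi-(2f+1)\eta$. Since $\eta$ is arbitrary, Lemma \ref{swap} completes the proof.
\end{proof}

\section{Spectral Tur\'an-type problems with degree stability}

\subsection{Multiplicative classes}

We now prove the main theorem. As in \cite{ZLS}, the reduction passes from one order to the next. The new points are that this step is uniform in $\alpha$, and that Corollary \ref{thr} supplies a starting order between $n^{1-\sigma}$ and $n$ for any fixed small $\sigma>0$.

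\begin{thm}\label{main}
Let $\F$ be degree-stable with respect to a multiplicative class $\HH$ of $\F$-free $r$-graphs. For every $\varepsilon>0$ there is $n_0$ such that the following hold for all $n\geq n_0$ and all $\alpha\in[1,\infty]$.

$(1)$ If $n^{1-1/\alpha}\geq\theta(\F)+\varepsilon$, then every $H\in SPEX_\alpha(Mon(\F),n)$ lies in $\HH$ and satisfies $\bar\delta(H)\geq\pi-\varepsilon$.

$(2)$ If $n^{1-1/\alpha}\leq\theta(\F)-\varepsilon$, then no member of $SPEX_\alpha(Mon(\F),n)$ lies in $\HH$.
\end{thm}

\begin{proof}
Part $(2)$ follows from Corollary \ref{thr}$(2)$ and Lemma \ref{flat}.

For $(1)$, let $\varepsilon_0$ be the constant from degree stability, and put $\eta=\min\{\varepsilon,\varepsilon_0,1\}/(2r)$. Given $\alpha>1$, call an order $k$ \emph{bad} if some member of $\Sp_\alpha(k)$ has a principal eigenvector with a weight below $(1-\eta)/k$. By \eqref{basic} and Lemma \ref{step}$(3)$, there is $k_0\geq2r$, independent of $\alpha$, with the following property. If $k\geq k_0$ is not bad, then every member of $\Sp_\alpha(k)$ has $\bar\delta\geq\pi-2r\eta$, and hence lies in $\HH$. So it suffices to show that $n$ is not bad.

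Choose $\sigma\in(0,1)$ with $(\theta(\F)+\varepsilon)^{1-\sigma}\geq\theta(\F)+\varepsilon/2$, and put $m=\lceil n^{1-\sigma}\rceil$. The hypothesis gives $\beta\ln n\geq c:=\ln(1+\varepsilon)$. Thus, for large $n$ and all $\alpha$ under consideration, $m\geq k_0$ and $\beta\eta m>2r$.

Suppose that $k$ is bad and $m<k\leq n$. By Lemma \ref{step}$(1)$,
\begin{equation}\label{drop}
\ln\phi_{k-1}-\ln\phi_k\geq\frac{r\beta\eta}k-\frac{r^2}{k^2}\geq\frac{r\beta\eta}{2k}>\frac{r^2}{k^2}\geq\frac{r^2}{2(k-1)^2}.
\end{equation}
All blow-ups of members of $\HH$ are $\F$-free. So Lemma \ref{step}$(2)$ shows that no member of $\Sp_\alpha(k-1)$ lies in $\HH$. Hence $k-1$ is bad as well.

Consequently, if $n$ is bad, then \eqref{drop} holds for all $m<k\leq n$. Summing gives, for large $n$,
\[
\ln\phi_m-\ln\phi_n\geq\frac{r\beta\eta}2\ln\frac{n+1}{m+1}\geq\frac{r\eta\sigma}4\,\beta\ln n\geq\frac{r\eta\sigma c}4 .
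\]
On the other hand, $n^\beta\geq m^\beta\geq\theta(\F)+\varepsilon/2$. By Corollary \ref{thr}$(1)$, both $\phi_m$ and $\phi_n$ equal $\pi+o(1)$, uniformly in $\alpha$. This is a contradiction.
\end{proof}

\noindent{\bf Remark.} Unions of classes $\Col(P)$ are multiplicative. So Theorem \ref{main} contains Theorem \ref{old}, its version for several patterns, and the edge version \cite[Theorem 5.1]{ZLS}. Since $\theta(\F)\leq1/\pi$, part $(1)$ applies for large $n$ to all $\alpha\geq1+C/\ln n$, for any constant $C>\ln(1/\pi)$.

\medskip
A graph $F$ is \emph{color-critical} if deleting some edge lowers its chromatic number. Its \emph{expansion} $F^{(r)}$ is formed by adding $r-2$ new vertices to each edge, with different vertices for different edges. Let $T^r_l(n)$ be the balanced complete $l$-partite $r$-graph. The next result gives the correct range of $\alpha$ in \cite[Theorem 4.8]{ZLS}.

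\begin{cor}
Let $l\geq r\geq2$ and $\varepsilon>0$. Let $F$ be color-critical with $\chi(F)=l+1$ and no isolated vertices, and let $\F=\{F^{(r)}\}$. For large $n$, we have $\Sp_\alpha(n)=\{T^r_l(n)\}$ whenever $n^{1-1/\alpha}\geq\theta(\F)+\varepsilon$, and $T^r_l(n)\notin\Sp_\alpha(n)$ whenever $n^{1-1/\alpha}\leq\theta(\F)-\varepsilon$. Moreover, $\theta(\F)>1$ unless $r=2$ and $F=K_{l+1}$.
\end{cor}

\begin{proof}
The family $\F$ is degree-stable with respect to the $l$-partite $r$-graphs; see \cite{ES} for $r=2$ and \cite[Table 1]{HLZ} in general. Among $l$-partite $r$-graphs of order $n$, the unique maximizer of $\lambda^{(\alpha)}$ is $T^r_l(n)$. This is proved in \cite{KNY} for $1<\alpha<\infty$ and is elementary for $\alpha=\infty$. Now apply Theorem \ref{main}.

Outside the excluded case, $F^{(r)}$ has more than $l+1$ vertices. So the complete $r$-graph on $l+1$ vertices is $\F$-free. Its Lagrangian is $(l+1)_r/(l+1)^r>(l)_r/l^r=\pi$, and Corollary \ref{thr} gives $\theta(\F)>1$.
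\end{proof}

\subsection{Arbitrary classes}

Theorems \ref{most} and \ref{finite} immediately give the following result.

\begin{thm}\label{any}
Let $\F$ be degree-stable with respect to an arbitrary class $\HH$.

$(1)$ For each fixed $\alpha\in(1,\infty]$, the reduction \eqref{red} holds for all $n$ outside a set $S$ with $\sum_{n\in S}1/n<\infty$.

$(2)$ If $\F$ is finite and has the twin property, then for each $\varepsilon>0$ there is $n_0$ such that \eqref{red} holds for all $n\geq n_0$ and all $\alpha\in[1+\varepsilon,\infty]$.
\end{thm}

The exceptional set in part $(1)$ cannot be removed, even if $\HH$ is closed under subgraphs.

\begin{prop}\label{counter}
For every $\alpha\in(1,\infty]$ there are a family $\F$ of graphs with $\pi(\F)=1/2$ and a subgraph-closed class $\HH$ with the following properties. The family $\F$ is degree-stable with respect to $\HH$. For infinitely many $n$, every member of $\Sp_\alpha(n)$ has an isolated vertex and lies outside $\HH$.
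\end{prop}

\begin{proof}
Put $Z=3^{1/(\alpha-1)}$ and fix an integer $d>2Z^2+1$. There are $d$-regular graphs of arbitrarily large girth \cite{ESa}. So we can choose $d$-regular graphs $R_1,R_2,\ldots$ of orders $m_1,m_2,\ldots$ such that $R_j$ has girth greater than $2m_i+1$ whenever $j>i$. Let $G_i$ be the join of two copies of $R_i$. Let $\HH$ consist of all graphs isomorphic to a subgraph of some $G_i$, and let $\F$ consist of all graphs outside $\HH$ that have no isolated vertices.

The $\F$-free graphs are exactly the members of $\HH$ with any number of isolated vertices added. Hence $\F$ is degree-stable with respect to $\HH$. Every bipartite graph is $\F$-free, and $ex(n,\F)\leq n^2/4+dn/2$. So $\pi=1/2$.

Let $n=2m_i+1$ be large, and suppose that $H\in\Sp_\alpha(n)\cap\HH$. Then $H$ is a subgraph of some $G_j$ with $j>i$, so it is the union of a bipartite graph and a forest. Since $\phi_n\geq1/3$, \eqref{eigen} gives $(nw_v)^\beta\leq3$, and thus $z_v\leq Z$ for every $v$. Therefore
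\[
n^2\phi_n=P_H(\mathbf z)\leq n^2/2+2nZ^2 .
\]
But $G_i$ with one isolated vertex added is $\F$-free, so $n^2\phi_n\geq2e(G_i)=(n-1)^2/2+d(n-1)$. For large $n$ this contradicts the choice of $d$. So no extremal graph lies in $\HH$, and hence each has an isolated vertex.
\end{proof}

\section{Spectral extremal and edge extremal hypergraphs}

Let $EX(\mathcal P,n)=SPEX_\infty(\mathcal P,n)$ be the set of edge extremal members of $\mathcal P$. Zheng, Li and Su \cite[Problem 5.6]{ZLS} asked whether $SPEX_\alpha(\Col(P),n)\subseteq EX(\Col(P),n)$ for every $r$-pattern $P$, fixed $\alpha>1$ and large $n$.

For $r=2$ the answer is yes. If $P$ has a loop, then $K_n$ is the unique extremal graph for both problems. Otherwise $P$ is a graph, say of clique number $l\geq2$. Then $\Col(P)$ contains the Tur\'an graph $T_l(n)=T_l^2(n)$, which uniquely maximizes both the size and $\lambda^{(\alpha)}$ among $K_{l+1}$-free graphs \cite{KN}. We show that the answer is no in every other case.

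\begin{lem}\label{turan}
Fix $\alpha\in(1,\infty)$ and $l\geq2$, and put $\gamma=(l-1+1/(\alpha-1))^{-1}$. If $m\equiv-i\pmod l$ with $0\leq i<l$, then
\[
\lambda^{(\alpha)}(T_l(m))=\Big(1-\frac1l\Big)m^{2\beta}\Big(1-\gamma\,\frac{i(l-i)}{m^2}+O(m^{-3})\Big).
\]
\end{lem}

\begin{proof}
Let the parts have sizes $a_1m,\ldots,a_lm$, and let $\mathbf u=(1/l,\ldots,1/l)$. Then $l\|\mathbf a-\mathbf u\|_2^2=i(l-i)/m^2$. By convexity, we need only consider vectors that are constant on each part. Let $p_j$ be the share of part $j$ in the sum of the entries. Then
\[
\frac{\lambda^{(\alpha)}(T_l(m))}{(1-1/l)m^{2\beta}}=\max_{\mathbf p}\Big(1-\frac l{l-1}\|\mathbf p-\mathbf u\|_2^2\Big)\Big(\sum_ja_j(p_j/a_j)^\alpha\Big)^{-2/\alpha},
\]
where $\mathbf p$ ranges over probability vectors. Both factors lie in $[0,1]$, and their product at $\mathbf p=\mathbf a$ is $1-O(m^{-2})$. So a maximizer satisfies $\|\mathbf p-\mathbf u\|_2=O(1/m)$. In this range the product equals
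\[
1-\frac l{l-1}\|\mathbf p-\mathbf u\|_2^2-(\alpha-1)l\|\mathbf p-\mathbf a\|_2^2+O(m^{-3}).
\]
The sum of the two subtracted terms has minimum $\gamma l\|\mathbf a-\mathbf u\|_2^2$, attained on the segment from $\mathbf u$ to $\mathbf a$.
\end{proof}

\begin{thm}\label{prob}
For every $r\geq3$ and $\alpha\in(1,\infty)$ there is an $r$-pattern $P$ such that
\[
SPEX_\alpha(\Col(P),n)\cap EX(\Col(P),n)=\emptyset
\]
for infinitely many $n$.
\end{thm}

\begin{proof}
Fix an odd integer $l>2\alpha+2$. Let $P$ be obtained from $K_l$ by adding the same $r-2$ new vertices to every edge. Every $P$-colorable $r$-graph lies in one of the following form. Take a complete $l$-partite graph $G_0$ and $r-2$ further disjoint sets of sizes $m_1,\ldots,m_{r-2}$, and extend each edge of $G_0$ in all ways by one vertex from each set. For this $r$-graph $G$,
\begin{equation}\label{prod}
e(G)=e(G_0)\prod_im_i,\qquad\lambda^{(\alpha)}(G)=C\,\lambda^{(\alpha)}(G_0)\prod_im_i^\beta,
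\end{equation}
where $C>0$ depends only on $r$ and $\alpha$. The second identity follows by fixing the norm of the vector on each of the $r-1$ blocks and optimizing each block separately.

Take a large $q$ with $m:=2q+1\equiv-2\pmod l$, and put $n=m+(r-2)(q+1)$. Let $G(s)$ be the $n$-vertex $r$-graph of the above form with $G_0=T_l(s)$ and the $m_i$ as equal as possible. Every edge extremal $r$-graph is isomorphic to some $G(s)$ with $2\leq s\leq n-r+2$.

For $2\leq s\leq n-r+1$, write $s=kl+j$ with $0\leq j<l$, and let $q'+1$ be the largest $m_i$ in $G(s)$. We have $e(T_l(s+1))-e(T_l(s))=s-k$ and $2e(T_l(s))=s(s-k)-j(k+1)$. Hence $e(G(s+1))-e(G(s))$ has the sign of
\[
D=2q'e(T_l(s+1))-2(q'+1)e(T_l(s))=(2q'-s)(s-k)+j(k+1).
\]
If $s<m$, then $q'\geq q+1$ and $D>0$. If $s\geq m$, then $2q'-s\leq-1$, so $D\leq-k(l-1-j)\leq0$. At $s=m$ we have $j=l-2$, so $D<0$. Thus $G(m)$ is the unique edge extremal $r$-graph.

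Finally, $q/(q+1)=(m-1)/(m+1)$. By \eqref{prod} and Lemma \ref{turan},
\begin{align*}
\ln\frac{\lambda^{(\alpha)}(G(m+1))}{\lambda^{(\alpha)}(G(m))}
&=2\beta\ln\frac{m+1}m+\beta\ln\frac{m-1}{m+1}+\gamma\,\frac{2(l-2)-(l-1)}{m^2}+O(m^{-3})\\
&=\frac{\gamma(l-3)-\beta}{m^2}+O(m^{-3}).
\end{align*}
The inequality $\gamma(l-3)>\beta$ is equivalent to $l>2\alpha+2$. So $G(m)$ is not spectral extremal for large $q$.
\end{proof}

We end with the case that our results leave open. For $\alpha=\infty$, it is related to the smoothness of Tur\'an numbers studied in \cite{HLLYZ}.

\begin{pro}
Let $\F$ be a finite family of $r$-graphs with $\pi>0$, where $r\geq3$, and fix $\alpha\in(1,\infty]$. Does every $H\in\Sp_\alpha(n)$ satisfy $\bar\delta(H)\geq\pi-o(1)$?
\end{pro}

\noindent{\bf Remark.} A counterexample would have a very restricted structure. Suppose that $\bar\delta(H)<\pi-\varepsilon$ for infinitely many $n$. Call an $(r-1)$-graph on fewer than $f$ vertices \emph{rare} if it lies in at most $f$ links of $H$. Deleting a maximal edge-disjoint collection of rare subgraphs from a link leaves a safe $(r-1)$-graph. The proof of \eqref{typ} does not use the twin property. So, by \eqref{typ} and Lemma \ref{swap}, all but $o(n)$ links contain $\Omega(n^{r-1})$ edge-disjoint rare subgraphs.

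On a ground set of size $N=\binom n{r-1}$, this is a hypergraph analogue of a Ruzsa--Szemer\'edi graph with $N^{\Omega(1)}$ induced matchings of linear size. To our knowledge, no such object is known. For graphs, the construction in \cite{FLN} gives $N^{\Omega(1/\log\log N)}$ matchings.

\begin{thebibliography}{99}

\bibitem{CDS} J. Cooper, D. N. Desai, A. Sahay, Principal eigenvectors and principal ratios in hypergraph Tur\'an problems, arXiv:2401.10344.

\bibitem{E} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{ESa} P. Erd\H os, H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{ES} P. Erd\H os, M. Simonovits, On a valence problem in extremal graph theory, \emph{Discrete Math.} 5 (1973), 323--334.

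\bibitem{FLN} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, A. Samorodnitsky, Monotonicity testing over general poset domains, \emph{Proc. 34th ACM STOC} (2002), 474--483.

\bibitem{HLLYZ} J. Hou, H. Li, X. Liu, L.-T. Yuan, Y. Zhang, A step towards a general density Corr\'adi--Hajnal theorem, arXiv:2302.09849.

\bibitem{HLZ} J. Hou, X. Liu, H. Zhao, A criterion for Andr\'asfai--Erd\H os--S\'os type theorems and applications, arXiv:2401.17219.

\bibitem{KN} L. Kang, V. Nikiforov, Extremal problems for the $p$-spectral radius of graphs, \emph{Electron. J. Combin.} 21(3) (2014), P3.21.

\bibitem{KNY} L. Kang, V. Nikiforov, X. Yuan, The $p$-spectral radius of $k$-partite and $k$-chromatic uniform hypergraphs, \emph{Linear Algebra Appl.} 478 (2015), 81--107.

\bibitem{KNS} G. Katona, T. Nemetz, M. Simonovits, On a problem of Tur\'an in the theory of graphs, \emph{Mat. Lapok} 15 (1964), 228--238.

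\bibitem{K} P. Keevash, Hypergraph Tur\'an problems, in: \emph{Surveys in Combinatorics 2011}, Cambridge Univ. Press, 2011, 83--139.

\bibitem{KLM} P. Keevash, J. Lenz, D. Mubayi, Spectral extremal problems for hypergraphs, \emph{SIAM J. Discrete Math.} 28 (2014), 1838--1854.

\bibitem{L} X. Liu, Spectral generalized Tur\'an problems, arXiv:2507.21689.

\bibitem{LMR} X. Liu, D. Mubayi, C. Reiher, A unified approach to hypergraph stability, \emph{J. Combin. Theory Ser. B} 158 (2023), 36--62.

\bibitem{M} C. McDiarmid, On the method of bounded differences, in: \emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MS} T. S. Motzkin, E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{NA} V. Nikiforov, An analytic theory of extremal hypergraph problems, arXiv:1305.1073.

\bibitem{NB} V. Nikiforov, Analytic methods for uniform hypergraphs, \emph{Linear Algebra Appl.} 457 (2014), 455--535.

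\bibitem{S} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{ZJCZ} J. Zheng, Y.-L. Jin, M.-Z. Chen, P.-L. Zhang, A degree-stability method for the $p$-spectral Tur\'an-type problem for disjoint color-critical graphs, arXiv:2611.33921.

\bibitem{ZLF} J. Zheng, H. Li, Y.-Z. Fan, Spectral Tur\'an problems for nondegenerate hypergraphs, \emph{Electron. J. Combin.}

\bibitem{ZLS} J. Zheng, H. Li, L. Su, Spectral Tur\'an-type problems for the $\alpha$-spectral radius of hypergraphs with degree stability, arXiv:2509.24354.

\bibitem{ZLS2} J. Zheng, H. Li, L. Su, Spectral extremal problems for the $(p,Q)$-spectral radius of hypergraphs, arXiv:2510.02776.

\end{thebibliography}

\end{document}
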